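\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[breaklinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\d}{\delta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Sharp Lipschitz extension from nets]{Metric Markov cotype and sharp Lipschitz extension from nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q\in(2,\infty)$, the cost of extending $\ell_q$-valued Lipschitz functions from a $\d$-net of the $n$-dimensional Euclidean ball is shown to be of order $\min\{n^{(q-2)/(4q-4)},1/\d\}$. A corresponding sharp result is obtained for nets in $\ell_p^n$. This improves the known lower bounds for extension from finite subsets of $\ell_p$ into $\ell_q$, and it answers a question of Naor and Rabani for every $p\in(1,2]$. The same example shows that the error in Bourgain's almost extension theorem is optimal up to a universal constant factor.
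\end{abstract}

\maketitle

\section{Introduction}

This article determines how much the Lipschitz constant must grow when an $\ell_q$-valued function, $q>2$, is extended from a net of the Euclidean ball to the ambient space. That some growth is unavoidable was discovered by Naor~\cite{Nao01}. We will see that the true rate is a larger power of the dimension than the one his example provides.

The upper bound comes from {\em metric Markov cotype}. Mendel and Naor~\cite{MN13}, following Ball~\cite{Ball}, showed that a martingale argument smooths a function along any reversible Markov chain, and that convex duality turns this into an extension theorem when the type of the domain equals the cotype of the target. Here the two exponents differ, so no such theorem can hold. We apply the smoothing for a fixed number of steps, which makes the function regular down to a prescribed scale, and we treat the smaller scales by convolution. A simple example on the discrete cube, with values in a space of Rosenthal~\cite{Ros70}, shows that the combination is optimal.

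That example also bears on a question and a conjecture of Naor and Rabani~\cite{NR17}, and it removes the lower order factor from Naor's theorem~\cite{Nao21} on the impossibility of almost extension. Our matching upper bounds are proved for nets only. We do not find the order of growth for arbitrary subsets, and the endpoint $p=1$ of the question of Naor and Rabani is not decided here.

Below, $A\lesssim B$ means that $A\le CB$ for a universal constant $C$, and $A\asymp B$ means that $A\lesssim B\lesssim A$. Subscripts list the parameters on which $C$ may depend.

\subsection{Extension from nets}

For metric spaces $X,Y$ and $S\subseteq X$, let $e(X,S,Y)$ be the infimum of those $L$ such that every Lipschitz $f:S\to Y$ has an extension $F:X\to Y$ with $\|F\|_{\Lip}\le L\|f\|_{\Lip}$. Its supremum over all $S\subseteq X$ is written $e(X,Y)$.

We say that $\NN$ is a {\em $\d$-net in $\ell_p^n$} if it is a subset of $\Omega$, where $\Omega$ is either the closed unit ball or the unit sphere of $\ell_p^n$, distinct points of $\NN$ are at distance at least $\d$, and every point of $\Omega$ is within distance $\d$ of $\NN$. We always assume that $n\ge2$ and $\d\in(0,1/2]$. Then $|\NN|\ge2$, so the extension constants below are at least $1$.

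Ball~\cite{Ball} proved that $e(\ell_2,\ell_q)<\infty$ for $q\in(1,2]$, and the case $q=1$ was recently obtained in~\cite{OAI26}. For $q\in(2,\infty)$, the example of~\cite{Nao01}, as quantified in~\cite[Lem.~1.13]{LN05}, shows that $e(\ell_2^n,\ell_q)$ grows at least like $n^{(q-2)/q^2}$. This exponent never exceeds $1/8$, and it tends to $0$ as $q\to\infty$. Using a construction of Kalton~\cite{Kal12}, Mendel and Naor~\cite[Thm.~1.17]{MN13} reached $n^{1/4}$ on a net, with a specially built subspace of $\ell_1$ as the target. In the other direction, $e(\ell_2^n,Y)\lesssim\sqrt n$ for every Banach space $Y$, by~\cite{LN05}.

\begin{theorem}\label{thm:euclid}
Fix $q\in(2,\infty)$. Every $\d$-net $\NN$ in $\ell_2^n$ satisfies
$$
e(\ell_2^n,\NN,\ell_q)\asymp_q\min\left\{n^{\frac{q-2}{4(q-1)}},\frac1\d\right\}.
$$
\end{theorem}

Since $q^2-4(q-1)=(q-2)^2$, the exponent in Theorem~\ref{thm:euclid} is larger than $(q-2)/q^2$ for every $q>2$. It increases to $1/4$ as $q\to\infty$. Theorem~\ref{thm:euclid} also shows that the bound $O(1/\d)$ of Johnson, Lindenstrauss and Benyamini~\cite{JL84} is attained by the classical pair $(\ell_2,\ell_q)$.

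There is a version for nets in $\ell_p^n$. In it, $\ell_q(\ell_p)$ is the $\ell_q$ sum of countably many copies of $\ell_p$.

\begin{theorem}\label{thm:p}
Fix $1<p\le2\le q<\infty$ with $p<q$, and write
\begin{equation}\label{eq:kappa}
\kappa=\kappa(p,q)=\frac{q-p}{p(2q-p)}.
\end{equation}
Every $\d$-net $\NN$ in $\ell_p^n$ satisfies
$$
e\big(\ell_p^n,\NN,\ell_q(\ell_p)\big)\asymp_{p,q}\min\left\{n^{\kappa},\frac1\d\right\}.
$$
\end{theorem}

The upper bound in Theorem~\ref{thm:p} holds for every Banach space target of metric Markov cotype $q$; see Section~\ref{sec:cotype intro}. Thus $\kappa$ is the exact exponent for this class of targets.

\subsection{Extension from finite subsets}

Let $e_n(X,Y)$ be the supremum of $e(X,S,Y)$ over those $S\subseteq X$ with $|S|\le n$. For $1\le p\le2<q<\infty$, the best lower bound recorded in the survey in~\cite[Sec.~1.3]{NR17} is
\begin{equation}\label{eq:old}
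e_n(\ell_p,\ell_q)\gtrsim_q\left(\frac{\log n}{\log\log n}\right)^{\max\left\{\frac1p-\frac12,\frac{q-p}{q^2}\right\}}.
\end{equation}
We are not aware of a later improvement. The first exponent in~\eqref{eq:old} comes from the linearization method of~\cite{JL84}, and it is the most that this method can give for any target. Naor and Rabani asked whether for every $p\in[1,2]$ there is a Banach space $Z$ such that
\begin{equation}\label{eq:NR}
\lim_{n\to\infty}\frac{e_n(\ell_p,Z)}{(\log n)^{\frac1p-\frac12}}=\infty.
\end{equation}
They observed that~\cite{MN13} gives a positive answer if $p>4/3$. They also conjectured that~\eqref{eq:NR} holds with $Z=\ell_q$ for every $q\in(2,\infty)$. This follows from~\eqref{eq:old} when $p>3/2$ and $q$ lies in a certain interval.

\begin{theorem}\label{thm:finite}
Suppose that $1\le p\le r\le q<\infty$ and $n\ge2$. Then
\begin{equation}\label{eq:finite r}
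e_n\big(\ell_p,\ell_q(\ell_r)\big)\gtrsim_q(\log n)^{\frac{q-p}{pq+r(q-p)}}.
\end{equation}
If $1\le p\le2<q<\infty$, then
\begin{equation}\label{eq:finite 2}
e_n(\ell_p,\ell_q)\gtrsim_q(\log n)^{\frac{q-p}{pq+2(q-p)}}.
\end{equation}
\end{theorem}

The exponent in~\eqref{eq:finite 2} is always larger than $(q-p)/q^2$. It exceeds $1/p-1/2$ exactly when $q(p^2+2p-4)>4p(p-1)$. When $r=p$ the exponent in~\eqref{eq:finite r} is $\kappa(p,q)$, which exceeds $1/p-1/2$ exactly when $2q(p-1)>p^2$. We therefore obtain the following statement.

\begin{corollary}
For every $p\in(1,2]$ there is a uniformly convex Banach space $Z$ that satisfies~\eqref{eq:NR}, namely $Z=\ell_q(\ell_p)$ for any finite $q>p^2/(2p-2)$. If $p>\sqrt5-1$, then one can take $Z=\ell_q$ for any finite $q>4p(p-1)/(p^2+2p-4)$.
\end{corollary}

By Dvoretzky's theorem, \eqref{eq:finite 2} also gives $e_n(X,\ell_q)\gtrsim_q(\log n)^{(q-2)/(4q-4)}$ for every infinite dimensional Banach space $X$. This improves the lower bound listed in~\cite{NR17} for $e_n(\ell_p,\ell_q)$ when $p,q>2$.

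\subsection{Almost extension}

Let $\NN$ be a $\d$-net of the unit sphere of an $n$-dimensional normed space, and let $f$ be a $1$-Lipschitz function from $\NN$ to a Banach space. Bourgain's almost extension theorem~\cite{Bou87} provides an $O(1)$-Lipschitz function on the entire space whose distance from $f$ on $\NN$ is $O(n\d)$. More generally, for $L$ larger than a universal constant there is an $L$-Lipschitz function whose distance from $f$ is $O(\d+n\d/L)$; see~\cite{Beg99}. Naor~\cite{Nao21} showed that for $O(1)$-Lipschitz functions an error of $n^{1-o(1)}\d$ can be unavoidable. In fact, Bourgain's estimate is sharp up to a constant factor, including its dependence on $L$.

\begin{theorem}\label{thm:bourgain}
Let $\NN$ be a $\d$-net in $\ell_1^n$ and suppose that $1\le L\le\frac1{32}\min\{\sqrt n,1/\d\}$. There exist a normed space $E$ of dimension $n-1$ and a $1$-Lipschitz function $f:\NN\to E$ such that every $L$-Lipschitz function $G:\ell_1^n\to E$ satisfies
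$$
\max_{a\in\NN}\|G(a)-f(a)\|_E\ge\frac1{256}\min\left\{\frac{n\d}{L},1\right\}.
$$
\end{theorem}

For the targets considered above, the entire tradeoff between the Lipschitz constant and the error can be computed. Given a $\d$-net $\NN$ in $\ell_p^n$ and a Banach space $Y$, write
$$
\mathrm{err}_L(\NN,Y)=\sup_{\substack{f:\NN\to Y\\ \|f\|_{\Lip}\le1}}\ \inf_{\substack{G:\ell_p^n\to Y\\ \|G\|_{\Lip}\le L}}\ \max_{a\in\NN}\|G(a)-f(a)\|_Y.
$$

\begin{theorem}\label{thm:almost}
Let $p,q,\kappa$ be as in Theorem~\ref{thm:p}. There is $C=C(p,q)$ such that if $\NN$ is a $\d$-net in $\ell_p^n$ and $C\le L\le\frac1C\min\{n^\kappa,1/\d\}$, then
$$
\mathrm{err}_L\big(\NN,\ell_q(\ell_p)\big)\asymp_{p,q}\min\left\{\frac{n^{1/p}\d}{L^{q/(q-p)}},1\right\}.
$$
When $p=2$, the same holds with $\ell_q(\ell_2)$ replaced by $\ell_q$.
\end{theorem}

Thus the error $\sqrt n\,\d$ for Euclidean domains, which is shown in~\cite{Nao21} to be optimal for general Banach space targets, is already optimal for $\ell_q$ whenever $q\in(2,\infty)$.

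\subsection{The role of metric Markov cotype}\label{sec:cotype intro}

The following is~\cite[Def.~1.2]{MN13}, for a Banach space and in probabilistic language.

\begin{definition}\label{def:cotype}
A Banach space $Y$ has metric Markov cotype $q$ with constant $N$ if the following holds. For every $t\in\N$, every stationary reversible Markov chain $(W_s)_{s\ge0}$ on a finite set $S$, and every $g:S\to Y$, there is $u:S\to Y$ such that
\begin{multline}\label{eq:cotype}
\E\|u(W_0)-g(W_0)\|_Y^q+t\,\E\|u(W_1)-u(W_0)\|_Y^q\\ \le\frac{N^q}{t}\sum_{s=1}^t\E\|g(W_s)-g(W_0)\|_Y^q.
\end{multline}
\end{definition}

Every Banach space whose modulus of convexity has power type $q$ has metric Markov cotype $q$. This is due to~\cite{Ball,MN14}, and it is a special case of~\cite[Thm.~1.5]{MN13}. It applies to $\ell_q$ and to $\ell_q(\ell_p)$ when $1<p\le2\le q<\infty$; see~\cite{Fig76}. The upper bounds in Theorems~\ref{thm:euclid}, \ref{thm:p} and~\ref{thm:almost} are deduced from the next result, which is proved in Section~\ref{sec:upper}.

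\begin{theorem}\label{thm:upper}
Fix $1\le p\le2\le q<\infty$, and let $Y$ be a Banach space of metric Markov cotype $q$ with constant $N\ge1$. Suppose that $\NN$ is a $\d$-net in $\ell_p^n$ and that $f:\NN\to Y$ is $1$-Lipschitz. Then for every $t\in\N$ there is $G:\ell_p^n\to Y$ with
$$
\|G\|_{\Lip}\lesssim q^2Nt^{\frac1p-\frac1q}\quad\text{and}\quad\max_{a\in\NN}\|G(a)-f(a)\|_Y\lesssim\d\Big(q^2N+\Big(\frac nt\Big)^{\frac1p}\Big).
$$
\end{theorem}

The proof of Theorem~\ref{thm:upper} averages over a region that is much wider than $\d$, so it needs $\NN$ to be $\d$-dense there. We do not know how to avoid this.

\begin{question}
Is $e(\ell_2^n,\ell_q)\lesssim_q n^{(q-2)/(4q-4)}$ for every $q\in(2,\infty)$?
\end{question}

\section{Regularization at a prescribed scale}

We first need a version of Markov type for higher moments. Its proof uses the decomposition into a forward and a backward martingale, which is due to Lyons and Zheng~\cite{LZ88} and was applied to Markov type in~\cite{NPSS06}.

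\begin{lemma}\label{lem:moments}
Fix $1\le p\le2\le q<\infty$. Let $(W_s)_{s\ge0}$ be a stationary reversible Markov chain on a finite subset of $\ell_p$, with $\|W_1-W_0\|_p\le\rho$ almost surely. Then for every $s\in\N$,
$$
\big(\E\|W_s-W_0\|_p^q\big)^{1/q}\le16q^2\rho s^{1/p}.
$$
\end{lemma}

\begin{proof}
Suppose first that $p=2$. Put $b(x)=\E[W_1-W_0\,|\,W_0=x]$, so that $\|b(W_k)\|_2\le\rho$. For $k\in\{1,\ldots,s\}$ define
$$
D_k=W_k-W_{k-1}-b(W_{k-1})\quad\text{and}\quad D_k'=W_{k-1}-W_k-b(W_k).
$$
Then $D_1,\ldots,D_s$ are martingale differences, and by reversibility so are $D_s',\ldots,D_1'$. All of them have norm at most $2\rho$, and
$$
2(W_s-W_0)=\sum_{k=1}^sD_k-\sum_{k=1}^sD_k'+b(W_0)-b(W_s).
$$
By Burkholder's inequality~\cite{Bur88}, for $q\ge2$ the $L_q$ norm of a sum of Hilbert space-valued martingale differences is at most $q-1$ times the $L_q$ norm of their square function. Hence
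\begin{equation}\label{eq:hilbert moments}
\big(\E\|W_s-W_0\|_2^q\big)^{1/q}\le2(q-1)\rho\sqrt s+\rho\le2q\rho\sqrt s.
\end{equation}

For general $p\in[1,2]$, a theorem of Schoenberg~\cite{Sch38} gives $T:\ell_p\to\ell_2$ with $\|T(x)-T(y)\|_2=\|x-y\|_p^{p/2}$ for all $x,y$. Apply~\eqref{eq:hilbert moments} to the chain $(T(W_s))_{s\ge 0}$, with $q$ replaced by $2q/p$ and $\rho$ replaced by $\rho^{p/2}$. This gives
$$
\big(\E\|W_s-W_0\|_p^q\big)^{1/q}\le\Big(\frac{4q}{p}\rho^{p/2}\sqrt s\Big)^{2/p}\le16q^2\rho s^{1/p}.\qedhere
$$
\end{proof}

The next lemma converts the averaged estimate~\eqref{eq:cotype} into pointwise estimates at a single scale. The duality argument is the one of~\cite[Lem.~1.1]{Ball} and~\cite[Lem.~5.2]{MN13}.

\begin{lemma}\label{lem:regularize}
Let $p,q,Y,N$ be as in Theorem~\ref{thm:upper}. Fix $\Delta,\rho>0$ and $t\in\N$, and write $M=\Delta+16q^2\rho t^{1/p}$. Suppose that $S\subseteq\ell_p$ is finite and that $g:S\to Y$ satisfies
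$$
\forall\,x,y\in S,\qquad\|g(x)-g(y)\|_Y\le\|x-y\|_p+\Delta.
$$
Then there is $u:S\to Y$ such that $\|u(x)-g(x)\|_Y\le2NM$ for every $x\in S$, and
$$
\forall\,x,y\in S,\qquad\|x-y\|_p\le\rho\implies\|u(x)-u(y)\|_Y\le2NMt^{-1/q}.
$$
\end{lemma}

\begin{proof}
Let $P$ be the set of unordered pairs $\{x,y\}\subseteq S$ with $0<\|x-y\|_p\le\rho$, and let $I$ be the disjoint union of $S$ and $P$. For $u:S\to Y$ define $\Phi(u)\in\R^I$ by
$$
\Phi_x(u)=\|u(x)-g(x)\|_Y^q\quad\text{and}\quad\Phi_{\{x,y\}}(u)=t\|u(x)-u(y)\|_Y^q.
$$
Each $\Phi_i$ is a convex function of $u$. Therefore the set $K$ of those $z\in\R^I$ that dominate some $\Phi(u)$ coordinatewise is convex. It suffices to show that $K$ meets $O=(-\infty,(2NM)^q)^I$.

If it does not, then a nonzero linear functional separates $K$ from the open convex set $O$. Since $O$ is unbounded from below in every coordinate, after normalization we obtain a probability vector $\lambda$ on $I$ such that
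\begin{equation}\label{eq:separated}
\forall\,u:S\to Y,\qquad\sum_{i\in I}\lambda_i\Phi_i(u)\ge(2NM)^q.
\end{equation}
Define a symmetric probability measure $w$ on $S\times S$ by $w(x,x)=\lambda_x$, by $w(x,y)=\frac12\lambda_{\{x,y\}}$ if $\{x,y\}\in P$, and by $w(x,y)=0$ otherwise. Let $(W_s)_{s\ge0}$ be the stationary reversible Markov chain for which $(W_0,W_1)$ has law $w$. Its steps have length at most $\rho$, so by Lemma~\ref{lem:moments},
$$
\forall\,s\in\{1,\ldots,t\},\qquad\E\|g(W_s)-g(W_0)\|_Y^q\le M^q.
$$
The probability that $W_0=x$ is at least $\lambda_x$. Hence $\sum_{i\in I}\lambda_i\Phi_i(u)$ is at most the left hand side of~\eqref{eq:cotype}. For the function $u$ supplied by Definition~\ref{def:cotype}, it is therefore at most $(NM)^q$. This contradicts~\eqref{eq:separated}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $B$ be the closed unit ball of $\ell_p^n$. We begin by noting that $f$ extends to a function $g:B\to Y$ such that
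\begin{equation}\label{eq:coarse}
\forall\,x,y\in B,\qquad\|g(x)-g(y)\|_Y\le4\|x-y\|_p+2\d.
\end{equation}
Indeed, let $a(x)$ be a point of $\NN$ that is nearest to $x$. If $\NN$ is a net of the ball, take $g(x)=f(a(x))$. If $\NN$ is a net of the sphere, we may translate $f$ so that it vanishes somewhere, and thus $\|f(a)\|_Y\le2$ for all $a\in\NN$. Take $g(0)=0$ and $g(x)=\|x\|_pf(a(\hat x))$ for $x\neq 0$, where $\hat x=x/\|x\|_p$. Then~\eqref{eq:coarse} follows because $\|y\|_p\|\hat x-\hat y\|_p\le2\|x-y\|_p$ for all nonzero $x,y$.

Write $\sigma=\d t^{-1/p}$, and fix a finite set $S\subseteq B$ that is $\sigma$-dense in $B$. Apply Lemma~\ref{lem:regularize} to $g/4$ on $S$, with $\Delta=\d$ and $\rho=4\sigma$. Then $M\lesssim q^2\d$. After multiplying by $4$, we obtain $u:S\to Y$ and $A\lesssim q^2N\d t^{-1/q}$ such that for all $x,y\in S$,
\begin{gather}
\|u(x)-g(x)\|_Y\lesssim q^2N\d,\label{eq:u close}\\
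\|x-y\|_p\le4\sigma\implies\|u(x)-u(y)\|_Y\le A.\label{eq:u slow}
\end{gather}

Let $R:\R^n\to B$ be the radial retraction, which is $2$-Lipschitz. Choose a Borel map $\tau:\R^n\to S$ with $\|\tau(x)-R(x)\|_p\le\sigma$ for every $x$, and put $v=u\circ\tau$. If $\|x-y\|_p\le\sigma$, then $\|\tau(x)-\tau(y)\|_p\le4\sigma$. By subdividing the segment that joins $x$ and $y$, we deduce from~\eqref{eq:u slow} that
\begin{equation}\label{eq:v slow}
\forall\,x,y\in\R^n,\qquad\|v(x)-v(y)\|_Y\le A\Big(1+\frac{\|x-y\|_p}{\sigma}\Big).
\end{equation}

We now convolve, as in~\cite{Bou87,Beg99}. Let $\gamma$ be a standard Gaussian vector in $\R^n$ and define
$$
G(x)=\E\,v(x+\sigma\gamma).
$$
Since $v$ is a Borel function with finitely many values, $G$ is smooth, and its derivative in the direction $w\in\R^n$ is
$$
\partial_wG(x)=\frac1\sigma\E\big[\langle\gamma,w\rangle v(x+\sigma\gamma)\big].
$$
Suppose that $\|w\|_p=1$. Then $\|w\|_2\le1$, as $p\le2$. Write $\gamma=\gamma'+\zeta w/\|w\|_2$, where $\gamma'$ is orthogonal to $w$ and $\zeta$ is a standard Gaussian variable that is independent of $\gamma'$. Because $\E\zeta=0$,
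$$
\partial_wG(x)=\frac{\|w\|_2}{\sigma}\E\big[\zeta\big(v(x+\sigma\gamma)-v(x+\sigma\gamma')\big)\big].
$$
So, by~\eqref{eq:v slow},
$$
\|\partial_wG(x)\|_Y\le\frac{A\|w\|_2}{\sigma}\E\Big[|\zeta|\Big(1+\frac{|\zeta|}{\|w\|_2}\Big)\Big]\le\frac{2A}{\sigma}\lesssim q^2Nt^{\frac1p-\frac1q}.
$$
This is the required bound on $\|G\|_{\Lip}$.

Finally, fix $a\in\NN$ and write $z=\tau(a+\sigma\gamma)$. Since $R(a)=a$, we have $\|z-a\|_p\le\sigma+2\sigma\|\gamma\|_p$. Also $\E\|\gamma\|_p\le n^{1/p}$ and $g(a)=f(a)$. Hence, by~\eqref{eq:coarse} and~\eqref{eq:u close},
\begin{multline*}
\|G(a)-f(a)\|_Y\le\E\|u(z)-g(z)\|_Y+\E\|g(z)-g(a)\|_Y\\ \lesssim q^2N\d+\sigma n^{1/p}=\d\Big(q^2N+\Big(\frac nt\Big)^{\frac1p}\Big).
\end{multline*}
This completes the proof of Theorem~\ref{thm:upper}.\qed

\section{Rosenthal's spaces and the discrete cube}

For $m\in\N$, $1\le r\le q\le\infty$ and $\eta\in(0,1]$, let $E=E^m_{q,r,\eta}$ be $\R^m$ with the norm
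$$
\|a\|_E=\max\big\{\eta^{1/q}\|a\|_q,\ \eta^{1/r}\|a\|_r\big\}.
$$
For $r=2$ these are finite dimensional versions of the spaces that Rosenthal introduced in~\cite{Ros70}. Define $h:\R^m\to E$ by truncating each coordinate to $[-1,1]$. Thus $h(x)=x$ for $x\in\{-1,1\}^m$.

\begin{lemma}\label{lem:h}
If $1\le p\le r$, then every $x,y\in\R^m$ satisfy
$$
\|h(x)-h(y)\|_E\le2\big(1+\eta^{1/p}\|x-y\|_p\big).
$$
\end{lemma}

\begin{proof}
Write $a=h(x)-h(y)$ and $s=\eta^{1/p}\|x-y\|_p$. We have $|a_i|\le\min\{2,|x_i-y_i|\}$. Hence $\|a\|_\infty\le2$, and for every finite $k\ge p$,
$$
\eta^{1/k}\|a\|_k\le\big(\eta2^{k-p}\|x-y\|_p^p\big)^{1/k}\le2s^{p/k}\le2(1+s).\qedhere
$$
\end{proof}

So, $h$ is Lipschitz at large distances with a small constant. The next lemma shows that it is far from every function whose increments along the edges of the cube are small. The use of the cube as an obstruction to extension goes back to~\cite{JLS86,Lan99}; see also~\cite{NR17}. For Hilbert space-valued functions, the pairing argument below appears in~\cite[Lem.~6.3]{CMMV26}.

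\begin{lemma}\label{lem:cube}
Let $F:\{-1,1\}^m\to E$. Suppose that $\|F(x)-F(y)\|_E\le\alpha$ whenever $x$ and $y$ differ in a single coordinate, and that $\|F(x)-x\|_E\le\beta$ for every $x$. Then
$$
1\le\frac{\alpha}{2\eta^{1/q}}+\frac{\beta}{(m\eta)^{1/r}}.
$$
\end{lemma}

\begin{proof}
Let $x$ be uniformly distributed on $\{-1,1\}^m$, and let $x^{(i)}$ be $x$ with the sign of its $i$th coordinate reversed. Since $\|a\|_\infty\le\eta^{-1/q}\|a\|_E$ for all $a\in\R^m$,
$$
\E\big[x_iF(x)_i\big]=\frac12\E\big[x_i\big(F(x)_i-F(x^{(i)})_i\big)\big]\le\frac{\alpha}{2\eta^{1/q}}.
$$
By H\"older's inequality,
$$
\langle x,x-F(x)\rangle\le m^{1-\frac1r}\|x-F(x)\|_r\le\frac{m\beta}{(m\eta)^{1/r}}.
$$
The lemma follows because $m=\E\langle x,F(x)\rangle+\E\langle x,x-F(x)\rangle$.
\end{proof}

Say that $E$ is {\em $c$-complemented} in a Banach space $Y$ if there are linear operators $U:E\to Y$ and $V:Y\to E$ such that $VU$ is the identity, $\|U\|\le1$ and $\|V\|\le c$. Necessarily $c\ge1$. The following fact is essentially contained in~\cite{Ros70}. We include the short proof.

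\begin{lemma}\label{lem:complemented}
If $q<\infty$, then $E^m_{q,r,\eta}$ is $c$-complemented in $\ell_q(\ell_r)$, where $c$ depends only on $q$. If $r=2$, then the same is true with $\ell_q(\ell_2)$ replaced by $\ell_q$.
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_m$ be independent $\{0,1\}$-valued random variables of mean $\eta$, defined on a finite probability space $\Omega$. The space $L_q(\Omega;\ell_r^m)$ is isometric to the range of a norm one projection on $\ell_q(\ell_r)$. For $a\in E$ and $\Psi\in L_q(\Omega;\ell_r^m)$ define
$$
Ua=(\xi_ia_i)_{i=1}^m\quad\text{and}\quad V\Psi=\Big(\frac1\eta\E[\xi_i\Psi_i]\Big)_{i=1}^m.
$$
Then $VU$ is the identity. Rosenthal's inequality~\cite[Lem.~1]{Ros70} states that for $k\ge1$, independent nonnegative random variables $X_1,\ldots,X_m$ satisfy
$$
\Big\|\sum_{i=1}^mX_i\Big\|_{L_k}\le2^k\max\Big\{\sum_{i=1}^m\E X_i,\ \Big(\sum_{i=1}^m\E X_i^k\Big)^{1/k}\Big\}.
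$$
With $X_i=\xi_i|a_i|^r$ and $k=q/r$, this gives $\|U\|\le2^q$.

By Jensen's inequality, $\eta|(V\Psi)_i|^k\le\E|\Psi_i|^k$ for every $k\ge1$. Since $r\le q$, for $k\in\{r,q\}$ we get
$$
\eta\|V\Psi\|_k^k\le\E\|\Psi\|_k^k\le\E\|\Psi\|_r^k\le\big(\E\|\Psi\|_r^q\big)^{k/q}.
$$
Thus $\|V\|\le1$, and the first assertion follows by rescaling $U$ and $V$.

If $r=2\le q$, then by Khintchine's inequality the span of the Rademacher functions in $L_q(\{-1,1\}^m)$ is $O_q(1)$-isomorphic to $\ell_2^m$, and the orthogonal projection onto it has norm $O_q(1)$. Hence $L_q(\Omega;\ell_2^m)$ is $O_q(1)$-complemented in a finite dimensional $L_q$ space, and so in $\ell_q$.
\end{proof}

\section{Proofs of the main results}

We first transfer Lemma~\ref{lem:cube} to an arbitrary net.

\begin{lemma}\label{lem:net}
Fix $1\le p<q\le\infty$, a $\d$-net $\NN$ in $\ell_p^n$, and write $m=n-1$. Suppose that $\eta\in(0,1]$ satisfies $m\eta\d^p\le1$, and that $E=E^m_{q,p,\eta}$ is $c$-complemented in a Banach space $Y$. Then there is a $1$-Lipschitz function $f:\NN\to Y$ with the following property. If $G:\ell_p^n\to Y$ is $L$-Lipschitz and $\|G(a)-f(a)\|_Y\le D$ for all $a\in\NN$, then
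\begin{equation}\label{eq:master}
1\le4c\left(L\eta^{\frac1p-\frac1q}+\frac{1+L+D/\d}{(m\eta)^{1/p}}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $U,V$ be the operators that exhibit the complementation. Put $\lambda=\d\eta^{1/p}$ and define $g:\ell_p^n\to E$ by $g(z)=\d h(z_1/\lambda,\ldots,z_m/\lambda)$. By Lemma~\ref{lem:h},
\begin{equation}\label{eq:g coarse}
\forall\,z,z'\in\ell_p^n,\qquad\|g(z)-g(z')\|_E\le2\big(\d+\|z-z'\|_p\big).
\end{equation}
As $\NN$ is $\d$-separated, the restriction $f$ of $\frac14Ug$ to $\NN$ is $1$-Lipschitz.

We have $m\lambda^p\le1$. So, for $x\in\{-1,1\}^m$ the point
$$
z(x)=\big(\lambda x_1,\ldots,\lambda x_m,(1-m\lambda^p)^{1/p}\big)
$$
lies on the unit sphere of $\ell_p^n$, and $g(z(x))=\d x$. Define $F(x)=\frac4\d VG(z(x))$. If $x$ and $y$ differ in one coordinate, then $\|z(x)-z(y)\|_p=2\lambda$, and therefore
$$
\|F(x)-F(y)\|_E\le8cL\eta^{1/p}.
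$$
Given $x$, choose $a\in\NN$ with $\|z(x)-a\|_p\le\d$. Since $4Vf(a)=g(a)$, it follows from~\eqref{eq:g coarse} that
\begin{align*}
\d\|F(x)-x\|_E&\le4c\|G(z(x))-f(a)\|_Y+\|g(a)-g(z(x))\|_E\\&\le4c(L\d+D)+4\d.
\end{align*}
Now~\eqref{eq:master} is a consequence of Lemma~\ref{lem:cube}.
\end{proof}

In the other direction, we use the standard fact that an almost extension from a separated set can be corrected to an extension.

\begin{lemma}\label{lem:glue}
Let $\NN$ be a $\d$-separated subset of a metric space $(X,d_X)$, let $Y$ be a Banach space, and let $f:\NN\to Y$. Suppose that $G:X\to Y$ is $L$-Lipschitz and that $\|G(a)-f(a)\|_Y\le D$ for all $a\in\NN$. Then $f$ has an $(L+4D/\d)$-Lipschitz extension to $X$.
\end{lemma}

\begin{proof}
For $a\in\NN$ put $\phi_a(x)=\max\{0,1-2d_X(x,a)/\d\}$. Each $\phi_a$ is $(2/\d)$-Lipschitz, and at every point at most one of them is nonzero. Hence $\sum_{a\in\NN}|\phi_a(x)-\phi_a(y)|\le4d_X(x,y)/\d$ for all $x,y\in X$. The function $G+\sum_{a\in\NN}\phi_a\cdot(f(a)-G(a))$ is the desired extension.
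\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid} and Theorem~\ref{thm:p}]
Let $Y$ be $\ell_q(\ell_p)$, or $\ell_q$ if $p=2$. Note that $\kappa(2,q)=(q-2)/(4q-4)$.

Let $f:\NN\to Y$ be $1$-Lipschitz. A constant function approximates $f$ to within $2$, so Lemma~\ref{lem:glue} gives $e(\ell_p^n,\NN,Y)\le8/\d$. Next, apply Theorem~\ref{thm:upper} with $t=\lceil n^{q/(2q-p)}\rceil$. By~\eqref{eq:kappa}, both $t^{1/p-1/q}$ and $(n/t)^{1/p}$ are $O(n^\kappa)$. Hence Lemma~\ref{lem:glue} gives
$$
e(\ell_p^n,\NN,Y)\lesssim q^2Nn^\kappa.
$$
The only property of $Y$ that was used here is that it has metric Markov cotype $q$ with constant $N\ge1$.

For the lower bound, write $m=n-1$ and $\Lambda=\min\{m^\kappa,1/\d\}$, and choose
$$
\eta=\min\Big\{m^{-\frac{q}{2q-p}},\frac1{m\d^p}\Big\}.
$$
Then $(m\eta)^{1/p}=\Lambda$ and $\eta^{1/p-1/q}\le m^{-\kappa}\le1/\Lambda$. By Lemma~\ref{lem:complemented} we may apply Lemma~\ref{lem:net} with $c\lesssim_q1$. If $L>e(\ell_p^n,\NN,Y)$, then $L\ge1$ and the function $f$ of Lemma~\ref{lem:net} has an $L$-Lipschitz extension. Using~\eqref{eq:master} with $D=0$, we conclude that $\Lambda\le4c(1+2L)\le12cL$.
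\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Write $m=\lfloor\log_2n\rfloor$ and define
$$
\theta=\frac{q-p}{pq+r(q-p)},\qquad\eta=m^{-\frac{pq}{pq+r(q-p)}},\qquad d=\eta^{-1/p}.
$$
Then $(m\eta)^{1/r}=m^\theta$ and $\eta^{1/p-1/q}=m^{-\theta}$. Let $Y$ be $\ell_q(\ell_r)$, or $\ell_q$ if $r=2$. Let $U,V$ exhibit that $E=E^m_{q,r,\eta}$ is $c$-complemented in $Y$, where $c\lesssim_q1$ by Lemma~\ref{lem:complemented}.

Take a maximal $d$-separated subset $S$ of $\{-1,1\}^m\subseteq\ell_p$, so $|S|\le n$. By Lemma~\ref{lem:h},
$$
\forall\,x,y\in\{-1,1\}^m,\qquad\|x-y\|_E\le2+\frac2d\|x-y\|_p.
$$
Therefore the function $f:S\to Y$ given by $f(x)=\frac d4Ux$ is $1$-Lipschitz. If $L>e_n(\ell_p,Y)\ge1$, then $f$ has an $L$-Lipschitz extension $G$.

Consider $F=\frac4dVG$ on $\{-1,1\}^m$. Along an edge of the cube it changes by at most $8cL/d=8cL\eta^{1/p}$. Every vertex $x$ is within distance $d$ of some $y\in S$, and $F(y)=y$. Hence
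$$
\|F(x)-x\|_E\le\|F(x)-F(y)\|_E+\|y-x\|_E\le4cL+4.
$$
Lemma~\ref{lem:cube} now gives $1\le(8cL+4)m^{-\theta}$, that is, $L\gtrsim_q(\log n)^\theta$. This is~\eqref{eq:finite r}, and for $r=2$ and $Y=\ell_q$ it is~\eqref{eq:finite 2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bourgain}]
Apply Lemma~\ref{lem:net} with $p=1$, $q=\infty$, $Y=E$, $c=1$ and
$$
\eta=\min\Big\{\frac1{8L},\frac1{m\d}\Big\}.
$$
Let $D=\max_{a\in\NN}\|G(a)-f(a)\|_E$. Since $4L\eta\le1/2$, we get from~\eqref{eq:master} that
$$
2L+\frac D\d\ge\frac{m\eta}8=\min\Big\{\frac m{64L},\frac1{8\d}\Big\}.
$$
As $m\ge n/2$, the assumption on $L$ implies that the right hand side is at least $4L$. Consequently, $D\ge\frac\d2\min\{\frac m{64L},\frac1{8\d}\}\ge\frac1{256}\min\{\frac{n\d}L,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $Y$ be $\ell_q(\ell_p)$, or $\ell_q$ if $p=2$. Observe that by~\eqref{eq:kappa} and the assumption on $L$,
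\begin{equation}\label{eq:range}
\frac{n^{1/p}}{L^{q/(q-p)}}=L\Big(\frac{n^\kappa}{L}\Big)^{\frac{2q-p}{q-p}}\ge CL\quad\text{and}\quad\frac1\d\ge CL.
\end{equation}

A constant function shows that $\mathrm{err}_L(\NN,Y)\le2$. Let $K=K(p,q)$ be such that the function $G$ of Theorem~\ref{thm:upper} is $Kt^{1/p-1/q}$-Lipschitz. We may assume that $C\ge \max\{K,1\}$, and take $t=\lfloor(L/K)^{pq/(q-p)}\rfloor\ge1$. Then $G$ is $L$-Lipschitz, and its error on $\NN$ is at most a constant multiple, depending on $p$ and $q$, of $\d+\d n^{1/p}L^{-q/(q-p)}$. By~\eqref{eq:range} the second term is the larger one. This proves the upper bound.

For the lower bound, apply Lemma~\ref{lem:net}, with $c\lesssim_q1$ from Lemma~\ref{lem:complemented} and
$$
\eta=\min\Big\{(8cL)^{-\frac{pq}{q-p}},\frac1{m\d^p}\Big\}.
$$
Then $4cL\eta^{1/p-1/q}\le1/2$. So, by~\eqref{eq:master}, the error $D$ of any $L$-Lipschitz function satisfies
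$$
2L+\frac D\d\ge\frac{(m\eta)^{1/p}}{8c}\gtrsim_{p,q}\min\Big\{\frac{n^{1/p}}{L^{q/(q-p)}},\frac1\d\Big\}.
$$
If $C$ is large enough, then~\eqref{eq:range} allows us to absorb the term $2L$ into the right hand side.
\end{proof}

\section{Comparison with earlier examples}

When $r=q$ the space $E^m_{q,r,\eta}$ is a rescaled copy of $\ell_q^m$, and the exponent in~\eqref{eq:finite r} becomes $(q-p)/q^2$. This is the exponent of~\cite{Nao01,LN05,NR17}, which was obtained from the Mazur map. On the cube that map is the identity, and its increments at distance $s$ are proportional to $s^{p/q}$. Once it is normalized to be Lipschitz on a separated set, it therefore uses only a small part of the room that the Lipschitz condition allows at large distances. The second norm in the definition of $E$ raises these increments to $s^{p/r}$, and it leaves the increments along the edges of the cube unchanged. For $r=p$ no room is left unused, in agreement with the sharpness in Theorem~\ref{thm:p}.

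The proof of the lower bound in Theorem~\ref{thm:p} also works when $q=\infty$, with $Y=E^{n-1}_{\infty,p,\eta}$ and $\kappa=1/(2p)$. For $p=2$ this gives the bound $n^{1/4}$ of~\cite[Thm.~1.17]{MN13} with a target of dimension $n-1$ rather than $5^n$. The target in~\cite{MN13} has the additional property of being a subspace of $\ell_1$, which is essential for the purposes of that paper and is not provided by the present construction.

\end{document}
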